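\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\sg}{\textnormal{sg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[A short proof of the Hickerson--Mortenson formula]
{Hecke-type double sums and Appell-Lerch sums:\\
a short proof of the Hickerson--Mortenson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We give a short proof of the formula of Hickerson and Mortenson for the
Hecke-type double sum $f_{n,n+p,n}(x,y,q)$. The idea is to let the third
argument of the Appell-Lerch sums move together with $y$. Once a denominator
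is cleared, the difference of the two sides satisfies a functional equation
with a constant multiplier and has a single family of possible poles, whose
residues cancel without being evaluated. The only results assumed are
Jacobi's triple product identity and the existence of Laurent expansions.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{section:intro}

Throughout, $0<|q|<1$, the set of nonzero complex numbers is written
$\mathbb{C}^*$, and an index with no stated range runs over $\mathbb{Z}$. With
$(x)_\infty:=\prod_{i\ge0}(1-q^ix)$, Jacobi's triple product identity reads
\begin{equation}\label{eq:jtp}
j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_k(-x)^kq^{\binom k2}.
\end{equation}
For a positive integer $m$ we put $J_m:=\prod_{i\ge1}(1-q^{mi})$ and
$\overline{J}_{0,m}:=j(-1;q^m)$.

Bailey's lemma tends to deliver a mock theta function as a Hecke-type double
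sum, whereas identities between mock theta functions are most easily handled
with Appell-Lerch sums. Hickerson and Mortenson \cite{HM} found a formula that
converts the first kind of series into the second, and their methods led to a
new proof of the mock theta conjectures. We keep their notation.

\begin{definition}\label{def:m}
If $x,z\in\mathbb{C}^*$ and $z,xz\notin q^{\mathbb{Z}}$, the Appell-Lerch sum is
\begin{equation*}
m(x,q,z):=\frac1{j(z;q)}\sum_k\frac{(-z)^kq^{\binom k2}}{1-q^{k-1}xz}.
\end{equation*}
\end{definition}

\begin{definition}\label{def:f}
Let $\sg(u)$ be $1$ or $-1$ according as $u\ge0$ or $u<0$, and let
$\sg(u,v):=\frac12(\sg(u)+\sg(v))$. For positive integers $a,b,c$ and
$x,y\in\mathbb{C}^*$, the Hecke-type double sum is
\begin{equation*}
f_{a,b,c}(x,y,q):=\sum_{u,v}\sg(u,v)(-x)^u(-y)^v
q^{a\binom u2+buv+c\binom v2}.
\end{equation*}
\end{definition}

From now on $n$ and $p$ are positive integers, and
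\begin{equation*}
b:=n+p,\qquad D:=b^2-n^2=p(2n+p).
\end{equation*}
Since $\binom{b+1}2-\binom{n+1}2=(D+p)/2$, the Appell-Lerch expression of
\cite{HM} is
\begin{align}
g_{n,b,n}&(x,y,q,z_1,z_0)\notag\\
:=&\sum_{v=0}^{n-1}(-y)^vq^{n\binom v2}j(q^{bv}x;q^n)\,
m\Big(-q^{n(D+p)/2-Dv}\frac{(-y)^n}{(-x)^b},q^{nD},z_0\Big)\label{eq:g}\\
&+\sum_{u=0}^{n-1}(-x)^uq^{n\binom u2}j(q^{bu}y;q^n)\,
m\Big(-q^{n(D+p)/2-Du}\frac{(-x)^n}{(-y)^b},q^{nD},z_1\Big).\notag
\end{align}
Parameters are called \emph{generic} when no denominator vanishes, either in an
Appell-Lerch sum or in a theta quotient. The main theorem of \cite{HM} is the
following.

\begin{theorem}[{\cite[Theorem 0.3]{HM}}]\label{thm:HM}
If $(n,p)=1$ and $x,y\in\mathbb{C}^*$ are generic, then
\begin{equation*}
f_{n,b,n}(x,y,q)=g_{n,b,n}(x,y,q,-1,-1)
+\frac{\theta_{n,p}(x,y,q)}{\overline{J}_{0,nD}},
\end{equation*}
where
\begin{align*}
\theta_{n,p}(x,y,q):=\sum_{r^*=0}^{p-1}\sum_{s^*=0}^{p-1}
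&q^{n\binom{r-(n-1)/2}2+b(r-\frac{n-1}2)(s+\frac{n+1}2)+n\binom{s+(n+1)/2}2}
(-x)^{r-\frac{n-1}2}(-y)^{s+\frac{n+1}2}\\
&\cdot\frac{J_{pD}^3\,j(-q^{np(s-r)}x^n/y^n;q^{np^2})\,
j(q^{D(r+s)+pb}x^py^p;q^{pD})}
{j\big(q^{Dr+pb/2}(-y)^b/(-x)^n;q^{pD}\big)\,
j\big(q^{Ds+pb/2}(-x)^b/(-y)^n;q^{pD}\big)},
\end{align*}
and both $r-r^*$ and $s-s^*$ equal the fractional part of $(n-1)/2$.
\end{theorem}

The original proof \cite[Section 5]{HM} rests on a functional equation in $x$.
It meets two families of poles, evaluates the residues of $g_{n,b,n}$ and of
$\theta_{n,p}$ along each, and uses Hartogs' theorem where the families cross.
Mortenson \cite{M} gave a second proof, written out for odd $n$. He restricts
$x$ and $y$ to a suitable domain and expands $\theta_{n,p}$ as a fivefold sum by
Kronecker's identity, a case of Ramanujan's ${}_1\psi_1$ summation. He then
matches this with an expansion of $f_{n,b,n}-g_{n,b,n}$ through several changes
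of variables and case distinctions, and continues analytically. Mortenson and
Zwegers \cite[Theorems 1.8 and 4.2]{MZ} treat every $f_{a,b,c}$ with $b^2>ac$ by
splitting a quadruple series into three parts, again using Kronecker's identity
and analytic continuation. Their theta part has $b^3$ terms, against $p^2$ here,
so a further theta identity would be needed to pass from their formula to
Theorem \ref{thm:HM}.

The theorem becomes easier when $-1$ is replaced by a variable $z$. For
$u,v\in\mathbb{Z}$ put
\begin{equation}\label{eq:AB}
A_v:=-z\,q^{Dv-n(D+p)/2}\frac{(-x)^b}{(-y)^n},\qquad
B_u:=-z^{-1}q^{Du+n(D-p)/2}\frac{(-y)^b}{(-x)^n}.
\end{equation}

\begin{theorem}\label{thm:z}
Let $n$ and $p$ be any positive integers, and let $U$ and $V$ be complete sets
of residues modulo $p$. If $x,y,z\in\mathbb{C}^*$ satisfy
$z\notin q^{nD\mathbb{Z}}$ and $A_0,B_0\notin q^{D\mathbb{Z}}$, then
\begin{equation*}
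j(z;q^{nD})\big(f_{n,b,n}(x,y,q)-g_{n,b,n}(x,y,q,z,z^{-1})\big)=\Theta,
\end{equation*}
where
\begin{equation*}
\Theta:=\sum_{\substack{u\in U\\ v\in V}}
(-x)^u(-y)^vq^{n\binom u2+buv+n\binom v2}
j\Big(q^{np(v-u-n)}\frac{zx^n}{y^n};q^{np^2}\Big)
\frac{J_{pD}^3\,j(A_vB_u;q^{pD})}{j(A_v;q^{pD})j(B_u;q^{pD})}.
\end{equation*}
\end{theorem}

\noindent Theorem \ref{thm:HM} is the case $z=-1$, term for term. Another choice
of $z$ gives a result that has a separate proof in \cite{HM}.

\begin{corollary}[{\cite[Theorem 0.6]{HM}}]\label{cor:p1}
If $x,y\in\mathbb{C}^*$ are generic, then
\begin{equation*}
f_{n,n+1,n}(x,y,q)=g_{n,n+1,n}(x,y,q,y^n/x^n,x^n/y^n).
\end{equation*}
\end{corollary}

We prove Theorem \ref{thm:z} along the curve $t\mapsto(x,ty,t^nz)$. The $A_v$
are constant on this curve, so one of the two families of poles is never met.
At a pole of the other family, the two residues are sums of one function over
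two sets of representatives of the same orbits, and so they agree. These two
observations are what is new here. They remove the residue evaluations and
Hartogs' theorem of \cite{HM}, and they do so without Kronecker's identity, the
expansion of any denominator, analytic continuation, or a distinction between
odd and even $n$.

Several ingredients are borrowed. The plan of combining a functional equation,
cancellation of poles and a Laurent expansion is classical; it is the plan of
\cite{HM} and of a standard proof of Kronecker's identity. The summand $W$ below
occurs for $z=-1$ in \cite{M}. Lemma \ref{lem:shift} is a form of the functional
equations in \cite[Section 5.1]{HM}, which go back to \cite[(1.15)]{H}. Free
third arguments appear in \cite{MZ}, and the particular value $z=y^n/x^n$ is
used in \cite{HM} for $p\le4$. We do not assume any result of these papers.

Section \ref{section:prelim} expresses both sides of Theorem \ref{thm:z} through
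$W$, and Section \ref{section:proof} proves that they are equal. Section
\ref{section:special} makes the two specializations.

\section{Preliminaries}\label{section:prelim}

In this section $x,y,z\in\mathbb{C}^*$ and $A_0,B_0\notin q^{D\mathbb{Z}}$, so
that no $A_v$ or $B_u$ equals $1$. For $\lambda=(u,v,k)\in\mathbb{Z}^3$ let
\begin{equation*}
W(\lambda):=(-x)^u(-y)^v(-z)^kq^{n\binom u2+buv+n\binom v2+nD\binom k2},
\end{equation*}
and let
\begin{equation*}
e_1:=(b,-n,1),\qquad e_2:=(-n,b,-1).
\end{equation*}
Adding $e_1$ to $\lambda$ fixes $v+nk$ and raises $u-nk$ by $p$. Adding $e_2$
fixes $u-nk$ and raises $v+nk$ by $p$.

\begin{lemma}\label{lem:W}
We have
\begin{gather}
W(\lambda+e_1)=A_{v+nk}W(\lambda),\qquad
W(\lambda+e_2)=B_{u-nk}W(\lambda),\label{eq:steps}\\
\sum_kW(u+nk,v-nk,k)=W(u,v,0)\,j(q^{np(v-u-n)}zx^n/y^n;q^{np^2}).\label{eq:line}
\end{gather}
\end{lemma}

\begin{proof}
Since $\binom{u+u'}2=\binom u2+\binom{u'}2+uu'$, for $\lambda'=(u',v',k')$ we have
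\begin{equation*}
W(\lambda+\lambda')=W(\lambda)W(\lambda')\,q^{u(nu'+bv')+v(bu'+nv')+nDkk'}.
\end{equation*}
The last exponent is $D(v+nk)$ for $\lambda'=e_1$ and $D(u-nk)$ for
$\lambda'=e_2$. Also $W(e_1)=A_0$ and $W(e_2)=B_0$, because
$n\binom b2-nb^2+n\binom{-n}2=-n(D+p)/2$. This gives (\ref{eq:steps}).

For $\lambda=(u,v,0)$ and $\lambda'=(nk,-nk,k)$ the exponent is $npk(v-u)$, and
\begin{equation*}
W(\lambda')=(-zx^n/y^n)^kq^{-n^2pk^2+nD\binom k2}
=(-q^{-n^2p}zx^n/y^n)^kq^{np^2\binom k2}.
\end{equation*}
Summing over $k$ gives (\ref{eq:line}).
\end{proof}

For integers $\alpha$ and $\beta$ define
\begin{equation}\label{eq:H}
H_{\alpha,\beta}:=\sum_{\lambda}\sg(u-\alpha,v-\beta)W(\lambda)
-\sum_{\beta\le v<\beta+n}\frac{W(\lambda)}{1-A_{v+nk}^{-1}}
-\sum_{\alpha\le u<\alpha+n}\frac{W(\lambda)}{1-B_{u-nk}^{-1}}.
\end{equation}
Here and below, a sum involving $W(\lambda)$ runs over all
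$\lambda=(u,v,k)\in\mathbb{Z}^3$ that satisfy the stated conditions. For each
nonzero term, $uv$ is at least a constant multiple of $-(1+|u|+|v|)$, so the
factor $q^{n\binom u2+n\binom v2+nD\binom k2}$ dominates. Moreover $A_c$ and
$B_c$ tend to $0$ or $\infty$ as $c\to\pm\infty$, so the denominators stay away
from $0$. The three series therefore converge absolutely and locally uniformly.

\begin{lemma}\label{lem:H}
If $z\notin q^{nD\mathbb{Z}}$, then the left-hand side in Theorem \ref{thm:z}
equals $H_{0,0}$.
\end{lemma}

\begin{proof}
The first sum in $H_{0,0}$ factors as $j(z;q^{nD})f_{n,b,n}(x,y,q)$. By
(\ref{eq:jtp}) and (\ref{eq:AB}), the expression (\ref{eq:g}) with
$(z_1,z_0)=(z,z^{-1})$ is
\begin{equation*}
\sum_{v=0}^{n-1}\sum_uW(u,v,0)\,m\Big(\frac z{A_v},q^{nD},z^{-1}\Big)
+\sum_{u=0}^{n-1}\sum_vW(u,v,0)\,m\Big(\frac{q^{nD}}{zB_u},q^{nD},z\Big).
\end{equation*}
By Definition \ref{def:m}, these two Appell-Lerch sums are respectively
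\begin{equation*}
\frac1{j(z;q^{nD})}\sum_k\frac{(-z)^kq^{nD\binom k2}}{1-A_{v+nk}^{-1}}
\qquad\text{and}\qquad
\frac1{j(z;q^{nD})}\sum_k\frac{(-z)^kq^{nD\binom k2}}{1-B_{u-nk}^{-1}}.
\end{equation*}
For the first we have replaced $k$ by $1-k$, both in the defining sum and in the
series for $j(z^{-1};q^{nD})$. Multiplying by $j(z;q^{nD})$ gives the other two
sums in $H_{0,0}$.
\end{proof}

\begin{lemma}\label{lem:shift}
The value of $H_{\alpha,\beta}$ does not depend on $\alpha$ or $\beta$.
\end{lemma}

\begin{proof}
Replace $\alpha$ by $\alpha+1$. The first sum in (\ref{eq:H}) decreases by
$\sum_{u=\alpha}W(\lambda)$, and the second is unchanged. The third loses the
points $\lambda$ with $u=\alpha$ and gains their translates $\lambda-e_2$. By
(\ref{eq:steps}) it decreases by
\begin{equation*}
\sum_{u=\alpha}\frac{W(\lambda)-W(\lambda-e_2)}{1-B_{u-nk}^{-1}}
=\sum_{u=\alpha}W(\lambda).
\end{equation*}
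Hence $H_{\alpha+1,\beta}=H_{\alpha,\beta}$. In the same way, with $e_1$ in place
of $e_2$, replacing $\beta$ by $\beta+1$ decreases each of the first two sums by
$\sum_{v=\beta}W(\lambda)$.
\end{proof}

Finally, write $K(A,B):=J_{pD}^3\,j(AB;q^{pD})/\big(j(A;q^{pD})j(B;q^{pD})\big)$,
where $A\notin q^{pD\mathbb{Z}}$. The product in (\ref{eq:jtp}) shows that
$j(qx;q)=-x^{-1}j(x;q)$ and that $j(x;q)/(1-x)\to(q)_\infty^3$ as $x\to1$. Thus
\begin{equation}\label{eq:K}
K(A,q^{pD}B)=A^{-1}K(A,B),\qquad\lim_{B\to1}(1-B)K(A,B)=1.
\end{equation}
By (\ref{eq:line}), the right-hand side in Theorem \ref{thm:z} is
\begin{equation}\label{eq:Theta}
\Theta=\sum_{\substack{u-nk\in U\\ v+nk\in V}}W(\lambda)K(A_{v+nk},B_{u-nk}).
\end{equation}

\section{Proof of Theorem \ref{thm:z}}\label{section:proof}

Fix $x,y,z$ as in the theorem. For $t\in\mathbb{C}^*$, the substitution
$(y,z)\mapsto(ty,t^nz)$ acts by
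\begin{equation}\label{eq:scale}
W(\lambda)\mapsto t^{v+nk}W(\lambda),\qquad A_v\mapsto A_v,\qquad
B_u\mapsto t^pB_u.
\end{equation}
In this section $W$, $B_u$, $H_{\alpha,\beta}$ and $\Theta$ are all evaluated at
$(x,ty,t^nz)$, and we set
\begin{equation*}
E(t):=H_{0,0}-\Theta.
\end{equation*}
The $A_v$ do not depend on $t$. So by (\ref{eq:H}) and (\ref{eq:Theta}), $E$ is
meromorphic on $\mathbb{C}^*$, its poles are at most simple, and they can occur
only where $B_c=1$ for some integer $c$.

\begin{lemma}\label{lem:fe}
We have $E(q^Dt)=A_0^{-1}E(t)$.
\end{lemma}

\begin{proof}
Replace $t$ by $q^Dt$. By (\ref{eq:scale}) and (\ref{eq:steps}), $W(\lambda)$
becomes $q^{D(v+nk)}W(\lambda)=A_0^{-1}W(\lambda+e_1)$. The pair
$(A_{v+nk},B_{u-nk})$ becomes $(A_{v+nk},B_{u-nk+p})$, which is the pair attached
to $\lambda+e_1$. Taking $\lambda+e_1$ as the summation variable, we see that
$H_{0,0}$ becomes $A_0^{-1}H_{b,-n}$, and this is $A_0^{-1}H_{0,0}$ by Lemma
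\ref{lem:shift}. By (\ref{eq:K}), each term of (\ref{eq:Theta}) is multiplied by
$q^{D(v+nk)}A_{v+nk}^{-1}=A_0^{-1}$.
\end{proof}

\begin{proposition}\label{prop:analytic}
The function $E$ has no poles in $\mathbb{C}^*$.
\end{proposition}

\begin{proof}
Suppose that $B_c=1$ at $t=t_0$. Multiplying $t_0$ by $q^D$ lowers $c$ by $p$, so
by Lemma \ref{lem:fe} we may assume that $c\in U$. The terms that can be singular
at $t_0$ are then those with $u-nk=c$ in the third sum of $H_{0,0}$ and in
(\ref{eq:Theta}). Using $-(1-B)/(1-B^{-1})=B$ and (\ref{eq:K}), we find
\begin{equation}\label{eq:residue}
\lim_{t\to t_0}(1-B_c)E(t)
=\sum_{\substack{u-nk=c\\ 0\le u<n}}W(\lambda)
-\sum_{\substack{u-nk=c\\ v+nk\in V}}W(\lambda),
\end{equation}
with $W$ evaluated at $t_0$. Both series converge absolutely.

Translation by $e_2$ permutes the lattice points of the plane $u-nk=c$. Since
$B_c=1$, (\ref{eq:steps}) shows that $W$ is constant on each orbit
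$\lambda+\mathbb{Z}e_2$ in this plane. Along an orbit, $u$ moves in steps of $n$
and $v+nk$ moves in steps of $p$. Hence each of the two sums in
(\ref{eq:residue}) takes exactly one point from every orbit, and they are equal.
As $1-B_c$ has a simple zero at $t_0$, the singularity of $E$ there is removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:z}]
By Proposition \ref{prop:analytic} there is an expansion $E(t)=\sum_iC_it^i$ on
all of $\mathbb{C}^*$. Lemma \ref{lem:fe} gives $(q^{Di}-A_0^{-1})C_i=0$. Since
$A_0\notin q^{D\mathbb{Z}}$, every $C_i$ vanishes. In particular $E(1)=0$, which
by Lemma \ref{lem:H} is the theorem.
\end{proof}

\begin{remark}
The vectors $e_1$ and $e_2$ are isotropic for the form $nu^2+2buv+nv^2+nDk^2$,
and $(n,-n,1)$ is orthogonal to both. The isotropy of $e_1$ is the reason that
the multiplier in Lemma \ref{lem:fe} is constant. The link between pairs of
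isotropic vectors and the quotient $K$ is familiar from the work of G\"ottsche
and Zagier \cite{GZ}.
\end{remark}

\section{Proofs of Theorem \ref{thm:HM} and Corollary \ref{cor:p1}}
\label{section:special}

\begin{proof}[Proof of Theorem \ref{thm:HM}]
Take $z=-1$ in Theorem \ref{thm:z}, so that
$j(z;q^{nD})=\overline{J}_{0,nD}\ne0$. As $r^*$ and $s^*$ run from $0$ to $p-1$,
each of $u:=r-(n-1)/2$ and $v:=s+(n+1)/2$ runs through $p$ consecutive integers.
Let these be $U$ and $V$. Then $v-u-n=s-r$, and since $D-np=pb$, we have
\begin{equation*}
A_v=q^{Ds+pb/2}\frac{(-x)^b}{(-y)^n},\qquad
B_u=q^{Dr+pb/2}\frac{(-y)^b}{(-x)^n},\qquad
A_vB_u=q^{D(r+s)+pb}x^py^p.
\end{equation*}
So $\Theta$ and $\theta_{n,p}(x,y,q)$ agree term by term. Their denominators are
all nonzero exactly when $A_0,B_0\notin q^{D\mathbb{Z}}$, so Theorem \ref{thm:z}
applies to every generic pair $x,y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:p1}]
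Take $p=1$ and $z=y^n/x^n$. The hypotheses of Theorem \ref{thm:z} say exactly that
the Appell-Lerch sums are defined. The single term of $\Theta$ contains the factor
$j(q^{n(v-u-n)};q^n)$, which is $0$.
\end{proof}

\end{document}
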